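\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Fqe}{{\mathbb{F}_{q^e}}}
\newcommand{\Fbar}{{\overline{\mathbb{F}}_q}}
\newcommand{\RM}{{\mathrm{M}}}
\newcommand{\CM}{{\mathcal{M}}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{On the Bogdanov--Wee Conjecture for Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial identity of the matrix algebra~$\RM_n(F)$ is a noncommutative
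polynomial which vanishes on all tuples of $n\times n$ matrices over the
field~$F$. The Bogdanov--Wee conjecture predicts that an algebraic branching
program computing a nonzero identity has size exponential in~$n$. We show that
this is false over every finite field. For fixed~$q$, we construct an identity
of~$\RM_n(\Fq)$ with a formula of size~$\exp(O(\sqrt{n\log n}))$, and a
homogeneous identity which can be written out in full
with~$\exp(O(n^{2/3}\log^2 n))$ letters. The conjecture remains open over
infinite fields. If it holds over the algebraic closure of~$\Fq$, then our first
bound is optimal up to the factor~$\sqrt{\log n}$ in the exponent.
\end{abstract}

\section{Introduction}

Let~$F$ be a field and let~$f$ be a polynomial over~$F$ in noncommuting
variables. We call~$f$ an \emph{identity} of~$\RM_n(F)$ if it vanishes whenever
its variables are replaced by $n\times n$ matrices with entries in~$F$. By the
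theorem of Amitsur and Levitzki (\cite{AL50}), the least degree of a nonzero
identity of~$\RM_n(F)$ is~$2n$, and it is attained by the standard polynomial
\[
\sum_{\pi\in S_{2n}}\operatorname{sgn}(\pi)\,x_{\pi(1)}x_{\pi(2)}\cdots x_{\pi(2n)}.
\]
Bogdanov and Wee (\cite{BW05}) used this fact to test whether a polynomial of
small degree is zero, by evaluating it at random matrices. One would like to
know whether much smaller matrices suffice when the polynomial is easy to compute.

The problem studied in this paper is to estimate the least size~$B_F(n)$ of an
algebraic branching program which computes a nonzero identity of~$\RM_n(F)$; the
models of computation are described in Section~\ref{sec:models}. The degree bound
gives~$B_F(n)>2n$. The standard polynomial has a program whose vertices are the
subsets of~$\{1,\ldots,2n\}$, so that~$B_F(n)\le 4^n$, and the rank method of Nisan
(\cite{N91}) shows that this polynomial does need exponential size. The following
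conjecture from~\cite{BW05} says that no identity is much easier.

\begin{conj}[The Bogdanov--Wee Conjecture, for the field~$F$]\label{conj:BW}
There is a constant~$c>0$ such that~$B_F(n)\ge 2^{cn}$, for all~$n\ge1$.
\end{conj}

Arvind, Joglekar, Mukhopadhyay and Raja (\cite{AJMR19}) proved the analogue of
Conjecture~\ref{conj:BW} in which size is replaced by the number of monomials,
provided that the field is large compared with the degree. This was extended to
free group algebras in~\cite{ACDM19}. In a different direction, Forbes and Shpilka
(\cite{FS13}) constructed explicit sets of matrix tuples which detect every nonzero
branching program of a given size, and in characteristic zero a single explicit
tuple is now known to suffice (see~\cite{O26} for formulas and~\cite{BLMSSS26} for
branching programs). These matrices have dimension polynomial in the size, whereas
Conjecture~\ref{conj:BW} predicts that logarithmic dimension is enough. To our
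knowledge, the conjecture has not been decided for any field.

Over a finite field~$\Fq$ there are identities which do not survive an extension
of scalars; for~$n=2$ they were determined by Mal'tsev and Kuz'min (\cite{MK78}).
The obvious ones do not threaten the conjecture. For example, since~$\RM_n(\Fq)$
contains a field with~$q^n$ elements, a nonzero identity in one variable has degree
at least~$q^n$. We show that there are nevertheless far smaller identities in two
variables. They come from commutative polynomials of the following kind.

\begin{defn}\label{def:null}
A subset~$S$ of the algebraic closure~$\Fbar$ is \emph{stable} if~$\lambda^q\in S$,
for all~$\lambda\in S$. A polynomial~$P\in\Fq[t_1,\ldots,t_k]$ is \emph{$n$-null} if
it vanishes on~$S^k$, for every stable set~$S$ with at most~$n$ elements.
\end{defn}

The eigenvalues of a matrix in~$\RM_n(\Fq)$ form a stable set, and a device of
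Formanek (\cite{F72}) turns an $n$-null polynomial into an identity. The basic
example is the Vandermonde determinant in~$n+1$ variables, which expresses the fact
that two of any~$n+1$ eigenvalues are equal. We ask instead that two eigenvalues be
close together in a Frobenius orbit. This is forced already among about~$\sqrt n$
eigenvalues, and it can be expressed by a polynomial which is a short sum of
products of polynomials in one variable. Logarithms are natural unless a base
is shown.

\begin{thm}\label{thm:formula}
Let~$n\ge2$ and let~$q\le 2^n$ be a prime power. Then~$\RM_n(\Fq)$ has a nonzero
identity in two variables which is computed by a formula of size at most
\[
\exp\left(27\sqrt{n\log n\log q}\right).
\]
\end{thm}

This identity is not homogeneous, while branching programs are often required to
be homogeneous, as in~\cite{N91}. The distinction matters here, because over a
finite field the homogeneous components of an identity need not be identities.
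We therefore give a second construction, in which several Frobenius relations are
multiplied together so that their degrees balance. The \emph{length} of a
polynomial is the sum of the degrees of the monomials occurring in it.

\begin{thm}\label{thm:hom}
There is an absolute constant~$C$ such that, for all~$n\ge2$ and all prime
powers~$q$, the algebra~$\RM_n(\Fq)$ has a nonzero identity in two variables which is
homogeneous in each variable and has length at most
\[
\exp\left(Cn^{2/3}(\log^2n+\log q)\right).
\]
\end{thm}

Both identities are explicit. Formulas, and sums of monomials, convert directly into
branching programs (see Section~\ref{sec:models}), so we obtain the following.

\begin{cor}\label{cor:BW}
Conjecture~\ref{conj:BW} is false for every finite field~$F$, and it remains false
if only homogeneous branching programs are allowed.
\end{cor}

In terms of identity testing, Theorem~\ref{thm:formula} says that, for fixed~$q$,
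there are nonzero formulas of size at most~$s$ which vanish on all matrices
over~$\Fq$ of dimension up to a constant multiple of~$(\log s)^2/\log\log s$.
Theorem~\ref{thm:hom} also shows that the hypothesis on the field in~\cite{AJMR19}
cannot be dropped, even for homogeneous polynomials of subexponential degree.

There is a limit to what the finiteness of the field can give.

\begin{prop}\label{prop:lower}
Let~$f$ be a nonzero identity of~$\RM_n(\Fq)$.
\begin{enumerate}[\upshape(i)]
\item If~$f$ has length~$\ell$, then~$(1+\log_2\ell)(1+\log_q\ell)>n$.
\item Suppose that Conjecture~\ref{conj:BW} holds for~$\Fbar$, with the constant~$c$.
If~$f$ has a branching program of size~$s$, then~$(1+c^{-1}\log_2s)(1+\log_qs)>n$.
\end{enumerate}
\end{prop}

Thus, for fixed~$q$, either~$B_{\Fq}(n)=\exp(n^{1/2+o(1)})$ or the conjecture fails
for~$\Fbar$ as well. We do not decide the conjecture for any infinite field, which is
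the relevant case when an identity test may pass to an extension of the ground field.
The limits of the method are discussed in Remark~\ref{rmk:end}.

\section{Basics in matrix identities}

Throughout,~$q$ is a power of the prime~$p$. An identity has constant term zero, as
one sees by substituting zero matrices. It follows that an identity of~$\RM_n(F)$
vanishes on every subalgebra, whether or not the subalgebra contains the unit matrix.
In particular, it is an identity of~$\RM_m(F)$, for all~$m\le n$.

\subsection{Formulas and branching programs}\label{sec:models}

A \emph{formula} over~$F$ is a binary tree whose leaves are labelled by variables or
elements of~$F$, and whose other nodes compute the sum, or the ordered product, of
their children. Its \emph{size} is the number of leaves. By Horner's rule, a polynomial
of degree at most~$d$ in one variable has a formula of size at most~$2d+1$.

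An \emph{algebraic branching program} is a directed acyclic graph with a source and a
sink, whose edges are labelled by polynomials of degree at most one. It computes the
sum, over all paths from the source to the sink, of the ordered product of the labels.
Its \emph{size} is the number of vertices, which exceeds the degree of the polynomial
computed. The program is \emph{homogeneous} if the vertices are arranged in layers,
each edge goes from one layer to the next, and the labels are linear forms.

Joining programs in parallel for sums, and in series for products, turns a formula of
size~$s$ into a program of size at most~$s+1$. A homogeneous polynomial of positive
degree and length~$\ell$ has a homogeneous program of size at most~$\ell+1$, with one
path for each monomial. Hence Theorems~\ref{thm:formula} and~\ref{thm:hom} imply
Corollary~\ref{cor:BW}.

\subsection{Frobenius orbits}

The map~$\lambda\mapsto\lambda^q$ is injective, so it permutes any finite stable set.
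We need only the following property of this permutation, which is the finite case of
Kac's lemma on return times.

\begin{lem}\label{lem:return}
Let~$\lambda_1,\ldots,\lambda_k$ be distinct elements of a stable set~$S$
with~$|S|\le n$. For each~$a$, let~$j(a)$ be the least positive integer such
that~$\lambda_a^{q^{j(a)}}$ is one of~$\lambda_1,\ldots,\lambda_k$, and
define~$\sigma(a)$ by
\[
\lambda_{\sigma(a)}=\lambda_a^{q^{j(a)}}.
\]
Then~$\sigma$ is a permutation of~$\{1,\ldots,k\}$ and~$\sum_{a=1}^kj(a)\le n$.
\end{lem}

\begin{proof}
Consider a Frobenius cycle in~$S$ which contains some of the~$\lambda_a$. These points
cut the cycle into arcs, and the arc starting at~$\lambda_a$ ends
at~$\lambda_{\sigma(a)}$ after~$j(a)$ steps. So~$\sigma$ permutes the corresponding
indices cyclically, and their~$j(a)$ add up to the length of the cycle. Now sum over
the cycles.
\end{proof}

\subsection{Reduction to commuting variables}

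Let~$Q$ be the least power of~$p$ with~$Q\ge n$, so that~$Q<qn$. To a polynomial
\[
P=\sum_{e}c_e\,t_1^{e_1}\cdots t_k^{e_k}\in\Fq[t_1,\ldots,t_k]
\]
we attach the polynomial
\begin{equation}\label{eqn:fP}
f_P(x,y):=\sum_ec_e\,x^{Qe_1}\,y\,x^{Qe_2}\,y\cdots y\,x^{Qe_k}
\end{equation}
in the noncommuting variables~$x,y$. This is essentially the construction
of~\cite{F72}, with the exponent~$Q$ inserted to remove nilpotent parts. The
map~$P\mapsto f_P$ is linear and takes distinct monomials to distinct words, so it
is injective.

\begin{prop}\label{prop:reduction}
If~$P$ is $n$-null, then~$f_P$ is an identity of~$\RM_n(\Fq)$.
\end{prop}

\begin{proof}
Let~$X,Y\in\RM_n(\Fq)$. Over~$\Fbar$, write~$X=D+N$, where~$D$ is diagonalizable,~$N$ is
nilpotent and~$DN=ND$. Since~$Q$ is a power of~$p$ and~$Q\ge n$, we
have~$X^Q=D^Q+N^Q=D^Q$, so~$X^Q$ is diagonalizable. Its characteristic polynomial has
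coefficients in~$\Fq$, so its eigenvalues form a stable set~$S$ with~$|S|\le n$.
Let~$E_\lambda$, for~$\lambda\in S$, be the projections onto the eigenspaces.
Then~$X^{Qi}=\sum_{\lambda\in S}\lambda^iE_\lambda$, for all~$i\ge0$, and hence
\[
f_P(X,Y)=\sum_{\lambda_1,\ldots,\lambda_k\in S}P(\lambda_1,\ldots,\lambda_k)\,
E_{\lambda_1}YE_{\lambda_2}Y\cdots YE_{\lambda_k}=0.\qedhere
\]
\end{proof}

\section{Interpolation and small formulas}

\subsection{Preliminary results}

Fix an integer~$r$ with~$1\le r\le n$, and put
\[
k=\left\lfloor\frac nr\right\rfloor+1,\qquad m=2rk.
\]
Then~$n<rk\le 2n$, so that~$k\le2n$ and~$m\le4n$. Define
\[
G(t)=\prod_{j=1}^{r-1}\bigl(t^{q^j}-t\bigr),\qquad
H(t,u)=\prod_{i=1}^{2r-1}\bigl(u-t^{q^i}\bigr),
\]
and
\begin{equation}\label{eqn:P1}
P(t_1,\ldots,t_k)=\prod_{a=1}^kG(t_a)\prod_{1\le a<b\le k}H\bigl(t_a,t_b^{q^r}\bigr).
\end{equation}

\begin{lem}\label{lem:P1null}
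The polynomial~\eqref{eqn:P1} is nonzero and $n$-null.
\end{lem}

\begin{proof}
It is a product of nonzero polynomials. Let~$\lambda_1,\ldots,\lambda_k$ lie in a stable
set with at most~$n$ elements. If~$\lambda_a=\lambda_b$ for some~$a<b$, then the
factor of~$H(\lambda_a,\lambda_b^{q^r})$ with~$i=r$ vanishes. So suppose that
the~$\lambda_a$ are distinct. Since~$rk>n$, Lemma~\ref{lem:return} provides
indices~$a,b$ and an integer~$j$ such that
\[
\lambda_b=\lambda_a^{q^j},\qquad 1\le j\le r-1.
\]
If~$a=b$, then~$G(\lambda_a)=0$. If~$a<b$,
then~$\lambda_b^{q^r}=\lambda_a^{q^{r+j}}$ and so~$H(\lambda_a,\lambda_b^{q^r})=0$.
If~$b<a$, then~$\lambda_a^{q^r}=\lambda_b^{q^{r-j}}$ and
so~$H(\lambda_b,\lambda_a^{q^r})=0$.
\end{proof}

The degree of~$P$ in each variable is exponential in~$r$, so counting the possible
monomials gives a bound which is exponential in~$rk$, hence in~$n$. However, we have
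arranged that the later variable in each factor~$H$ enters only through the single
power~$t_b^{q^r}$, in whichever direction the Frobenius relation runs. The degree in
this power is small, and we can interpolate in it. Such uses of interpolation are
standard in algebraic complexity, as in Ben-Or's formula for the elementary symmetric
polynomials (see~\cite{NW97}).

\begin{prop}\label{prop:rank}
The polynomial~\eqref{eqn:P1} is a sum of at most~$m^{2k}$
products~$g_1(t_1)\cdots g_k(t_k)$, where each~$g_a$ lies in~$\Fq[t]$ and has degree at
most~$2mq^{2r}$.
\end{prop}

\begin{proof}
We first work over an extension of~$\Fq$ and then descend.

{\bf Step~(1).}\
Let~$E$ be the extension of~$\Fq$ of degree~$m$, and choose a subset~$\Gamma\subset E$
with~$m$ elements. For~$\gamma\in\Gamma$, let~$L_\gamma\in E[u]$ be the polynomial of
degree~$m-1$ which takes the value~$1$ at~$\gamma$ and vanishes on the rest of~$\Gamma$.
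Take new variables~$u_1,\ldots,u_k$. The product~$\prod_{a<b}H(t_a,u_b)$ has degree at
most~$(2r-1)(k-1)<m$ in each~$u_b$. Lagrange interpolation in these variables gives
\[
\prod_{a<b}H(t_a,u_b)=\sum_{\gamma\in\Gamma^k}\ \prod_{a=1}^kL_{\gamma_a}(u_a)
\prod_{a<b}H(t_a,\gamma_b).
\]
Substitute~$u_a=t_a^{q^r}$ and multiply by~$\prod_aG(t_a)$. We get
\begin{equation}\label{eqn:overE}
P=\sum_{\gamma\in\Gamma^k}\ \prod_{a=1}^kg_{\gamma,a}(t_a),\qquad
g_{\gamma,a}(t):=G(t)\,L_{\gamma_a}\bigl(t^{q^r}\bigr)\prod_{b>a}H(t,\gamma_b).
\end{equation}
Since~$\deg G\le q^r$ and~$H$ has degree at most~$q^{2r}$ in~$t$, we have
\[
\deg g_{\gamma,a}\le q^r+(m-1)q^r+(k-1)q^{2r}\le 2mq^{2r}.
\]

{\bf Step~(2).}\
Let~$\theta_1,\ldots,\theta_m$ be a basis of~$E$ over~$\Fq$, and
write~$g_{\gamma,a}=\sum_i\theta_i\,g_{\gamma,a,i}$, with~$g_{\gamma,a,i}\in\Fq[t]$. These
polynomials satisfy the same degree bound. Let~$\varphi:E\to\Fq$ be an $\Fq$-linear map
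with~$\varphi(1)=1$, and apply it to the coefficients of both sides
of~\eqref{eqn:overE}. This leaves~$P$ unchanged, so
\[
P=\sum_{\gamma\in\Gamma^k}\ \sum_{1\le i_1,\ldots,i_k\le m}
\varphi(\theta_{i_1}\cdots\theta_{i_k})\prod_{a=1}^kg_{\gamma,a,i_a}(t_a).
\]
There are~$m^{2k}$ terms, and in each we absorb the scalar into the first factor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Let~$P$ be the polynomial~\eqref{eqn:P1}. By Lemma~\ref{lem:P1null} and
Proposition~\ref{prop:reduction}, the polynomial~$f_P$ is a nonzero identity
of~$\RM_n(\Fq)$. By Proposition~\ref{prop:rank}, it is a sum of at most~$m^{2k}$ products
\[
g_1(x^Q)\,y\,g_2(x^Q)\,y\cdots y\,g_k(x^Q),
\]
where each~$g_a(x^Q)$ has degree at most~$d:=2mnq^{2r+1}$. Such a product has a formula
of size at most~$k(2d+1)+k-1\le4kd$. Since~$k\le2n$ and~$m\le4n$, the
polynomial~$f_P$ has a formula of size
\[
s\le 4kd\,m^{2k}\le(4n)^{2k+3}q^{2r+1}.
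\]
Now~$2k+3\le 2n/r+5\le7n/r$, and~$\log(4n)\le3\log n$. Hence
\begin{equation}\label{eqn:size}
\log s\le\frac{21\,n\log n}{r}+3r\log q.
\end{equation}

It remains to choose~$r$. Put~$\rho=\sqrt{n\log n/\log q}$. Since~$n\ge2$
and~$2\le q\le2^n$, we have
\[
1\le\log_2n\le\rho^2\le n\log_2n\le n^2.
\]
Thus~$r=\lceil\rho\rceil$ satisfies~$1\le r\le n$ and~$\rho\le r\le2\rho$. For this
choice,~\eqref{eqn:size} gives
\[
\log s\le\frac{21\,n\log n}{\rho}+6\rho\log q=27\sqrt{n\log n\log q},
\]
and Theorem~\ref{thm:formula} follows.

\section{Homogeneous identities}

The two sides of a relation~$\lambda_b=\lambda_a^{q^j}$ have different degrees. We will
rewrite each such relation as~$\lambda_b^\alpha=\lambda_a^\beta$, with~$\alpha$
and~$\beta$ taken from two short lists of powers of~$q$, in the manner of the baby-step
giant-step method of Shanks (\cite{S71}). We then regard the relation as an edge
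joining~$\alpha$ to~$\beta$. Around a cycle of the resulting graph, the degrees cancel.

\subsection{Short cycles}

We recall a standard bound for the girth of a graph. Our graphs have no loops but may
have multiple edges, and two parallel edges count as a cycle of length two.

\begin{lem}\label{lem:girth}
A graph with~$v\ge2$ vertices and at least~$2v$ edges contains a cycle of length at
most~$2\lceil\log_2v\rceil$.
\end{lem}

\begin{proof}
Delete vertices of degree at most two, one at a time, for as long as possible. The
number of edges remains at least twice the number of vertices, so we never reach a graph
with one vertex. Hence we stop at a nonempty subgraph in which all degrees are at least
three. Put~$i=\lceil\log_2v\rceil$. From a fixed vertex of this subgraph there start at
least~$3\cdot2^{i-1}>v$ walks of length~$i$ which never use the same edge twice in
succession. Two of them end at the same vertex. In a forest such a walk is determined by
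its ends, so the union of these two walks contains a cycle. The union has at most~$2i$
edges.
\end{proof}

\subsection{Explicit homogeneous null polynomials}

In this section we put
\[
h=\lceil n^{1/3}\rceil,\qquad k=5h,\qquad L=2\lceil\log_2(2h)\rceil,
\]
and
\[
A=\{1,q,\ldots,q^{h-1}\},\qquad B=\{q^h,q^{2h},\ldots,q^{h^2}\}.
\]
These sets are disjoint. Every integer~$j$ with~$1\le j\le h^2$ has the form~$hi'-i$,
with~$1\le i'\le h$ and~$0\le i\le h-1$. Hence, for each such~$j$, there
are~$\alpha\in A$ and~$\beta\in B$ with~$\beta=\alpha q^j$.

We call the~$2hk$ monomials~$t_a^\gamma$, with~$1\le a\le k$ and~$\gamma\in A\cup B$,
\emph{basic}. Let~$\CM$ be the set of monomials which are products of at most~$L$ basic
monomials, with repetitions allowed. Fix any total order~$\prec$ on~$\CM$ and define
\begin{equation}\label{eqn:P2}
P(t_1,\ldots,t_k)=\prod_{\substack{M,M'\in\CM,\ M\prec M'\\ \deg M=\deg M'}}(M-M'),
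\end{equation}
where~$\deg$ is the total degree. This polynomial is nonzero and homogeneous, since each
factor is.

\begin{prop}\label{prop:P2null}
The polynomial~\eqref{eqn:P2} is $n$-null.
\end{prop}

\begin{proof}
Let~$\lambda=(\lambda_1,\ldots,\lambda_k)$ have its entries in a stable set with at
most~$n$ elements. We must find distinct~$M,M'\in\CM$ with the same degree and the same
value at~$\lambda$. If~$\lambda_a=\lambda_b$ for some~$a\ne b$, we take~$t_a$ and~$t_b$.
So assume that the~$\lambda_a$ are distinct, and let~$j(a)$ and~$\sigma$ be as in
Lemma~\ref{lem:return}.

Since~$\sum_aj(a)\le n\le h^3$, at most~$h$ indices have~$j(a)>h^2$. For each of the
other indices, of which there are at least~$4h$, choose~$\alpha_a\in A$
and~$\beta_a\in B$ with~$\beta_a=\alpha_aq^{j(a)}$. Then
\begin{equation}\label{eqn:edge}
\lambda_{\sigma(a)}^{\alpha_a}=\lambda_a^{\beta_a}.
\end{equation}
Form the bipartite graph on~$A\cup B$ which has, for each of these indices~$a$, an edge
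labelled~$a$ joining~$\alpha_a$ to~$\beta_a$. It has~$2h$ vertices and at least~$4h$ edges.
By Lemma~\ref{lem:girth}, it contains a cycle of length at most~$L$.

The cycle has even length, so we can assign its edges alternately to two disjoint
nonempty sets of labels~$I$ and~$J$. Every vertex of the cycle lies on exactly one edge
from~$I$ and one edge from~$J$. Therefore
\begin{equation}\label{eqn:balance}
\sum_{a\in I}\alpha_a=\sum_{a\in J}\alpha_a,\qquad
\sum_{a\in I}\beta_a=\sum_{a\in J}\beta_a.
\end{equation}
Put
\[
M=\prod_{a\in I}t_a^{\beta_a}\prod_{a\in J}t_{\sigma(a)}^{\alpha_a},\qquad
M'=\prod_{a\in I}t_{\sigma(a)}^{\alpha_a}\prod_{a\in J}t_a^{\beta_a}.
\]
Both monomials belong to~$\CM$. They have the same degree, by~\eqref{eqn:balance}, and
the same value at~$\lambda$, by~\eqref{eqn:edge}. To see that they are distinct,
take~$a\in I$. The exponent of~$t_a$ in~$M$ is at least~$\beta_a\ge q^h$.
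Since~$a\notin J$ and~$\sigma$ is injective, the exponent of~$t_a$ in~$M'$ is either zero
or a single element of~$A$, so it is less than~$q^h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

Let~$P$ be the polynomial~\eqref{eqn:P2}. By Propositions~\ref{prop:P2null}
and~\ref{prop:reduction}, the polynomial~$f_P$ is a nonzero identity of~$\RM_n(\Fq)$. It
is homogeneous of degree~$Q\deg P$ in~$x$ and of degree~$k-1$ in~$y$.

We have~$|\CM|\le(2hk+1)^L$, and the product~\eqref{eqn:P2} has at most~$|\CM|^2$
factors. Hence each monomial of~$P$ is a product of at most
\[
T:=L(2hk+1)^{2L}
\]
basic monomials. Such a product is determined by the number of times each basic monomial
is used, so~$P$ has at most~$(T+1)^{2hk}$ monomials. Moreover,~$\deg P\le Tq^{h^2}$. The
length of~$f_P$ is therefore at most
\[
(T+1)^{2hk}\bigl(nTq^{h^2+1}+k\bigr).
\]
Finally,~$h^2\le4n^{2/3}$ and~$2hk=10h^2$, while~$\log(T+1)=O(\log^2n)$ with an absolute
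constant. So the logarithm of the length is~$O(n^{2/3}(\log^2n+\log q))$, and
Theorem~\ref{thm:hom} follows.

\section{Lower bounds}

The proof of Proposition~\ref{prop:lower} rests on the fact that an identity of small
degree remains valid over~$\Fbar$, for somewhat smaller matrices.

\subsection{Extension of scalars}

\begin{lem}\label{lem:scalars}
Let~$f$ be a nonzero identity of~$\RM_n(\Fq)$ of degree~$d$.
Put~$e=\lfloor\log_qd\rfloor+1$ and~$m=\lfloor n/e\rfloor$, and suppose that~$m\ge1$.
Then~$f$ is an identity of~$\RM_m(\Fbar)$.
\end{lem}

\begin{proof}
The $\Fq$-algebra~$\RM_m(\Fqe)$ embeds in~$\RM_{me}(\Fq)$, and~$me\le n$, so~$f$ vanishes
on it. Evaluate~$f$ at $m\times m$ matrices whose entries are independent commuting
variables. The entries of the result are polynomials of degree at most~$d<q^e$ which
vanish at all points with coordinates in~$\Fqe$. Hence they are zero.
\end{proof}

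We also need the theorem of Arvind, Joglekar, Mukhopadhyay and Raja, in the following
form. We include their short argument.

\begin{prop}[\cite{AJMR19}]\label{prop:sparse}
Let~$K$ be an infinite field. A nonzero identity of~$\RM_m(K)$ has at least~$2^m$
monomials.
\end{prop}

\begin{proof}
Let~$f$ be such an identity, with~$s$ monomials and of degree~$d$. Start with the words of
degree~$d$ occurring in~$f$. As long as more than one word remains, choose a position at
which they do not all agree, and keep those with a least frequent letter there. Each step
at least halves their number. We obtain a word~$w$ and positions~$p_1<\cdots<p_l$,
with~$l\le\log_2s$, such that no other word of degree~$d$ in~$f$ agrees with~$w$ at all
these positions.

For each variable~$x$, substitute a matrix with rows and columns indexed
by~$0,\ldots,l$, as follows. Its diagonal entries are commuting
variables~$\xi_0,\ldots,\xi_l$. Its~$(i-1,i)$ entry is~$1$ if~$w$ has the letter~$x$ at
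position~$p_i$, and all its other entries are zero. In the~$(0,l)$ entry of the value
of~$f$, the coefficient of
\[
\prod_{i=0}^l\xi_i^{\,p_{i+1}-p_i-1},\qquad\text{where }p_0=0\text{ and }p_{l+1}=d+1,
\]
is the coefficient of~$w$ in~$f$, which is nonzero. Since~$K$ is infinite,~$f$ is not an
identity of~$\RM_{l+1}(K)$. Hence~$m\le l\le\log_2s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let~$d$,~$e$ and~$m$ be defined as in Lemma~\ref{lem:scalars}. Then
\begin{equation}\label{eqn:nme}
n<(1+m)e\le(1+m)(1+\log_qd).
\end{equation}
In case~(i), both~$d$ and the number of monomials of~$f$ are at most~$\ell$.
If~$m\ge1$, then Lemma~\ref{lem:scalars} and Proposition~\ref{prop:sparse}
give~$m\le\log_2\ell$. In case~(ii), we have~$d<s$. If~$m\ge1$, then
Lemma~\ref{lem:scalars} and the conjecture for~$\Fbar$ give~$m\le c^{-1}\log_2s$. Both
bounds on~$m$ are trivial when~$m=0$. Substituting them in~\eqref{eqn:nme} proves the
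proposition.

\begin{rmk}\label{rmk:end}
Even without the conjecture for~$\Fbar$, a better choice of~$P$ in
Proposition~\ref{prop:rank} cannot lower the exponent~$1/2$ in
Theorem~\ref{thm:formula}. This follows from a rank argument of the kind used
in~\cite{N91,FSTW21}. Let~$P$ be a nonzero $n$-null polynomial of degree~$d$ which is a
sum of~$N$ products of polynomials in one variable, and define~$e$ and~$m$ as in
Lemma~\ref{lem:scalars}. Any~$m$ elements of~$\Fqe$ lie in a stable set of size at
most~$n$. Since~$d<q^e$, the polynomial~$P$ becomes zero if its variables are identified
into at most~$m$ classes.

Now identify variables for as long as the result stays nonzero. We reach a
polynomial~$P'$ in~$l>m$ variables which is still a sum of at most~$N$ such products, and
which vanishes whenever two of its arguments agree.
Choose~$\mu_1,\ldots,\mu_l\in\Fbar$ so that~$P'$ is nonzero at every ordering of them.
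Consider the matrix with entries~$P'(\mu_U,\mu_V)$, where~$U$ and~$V$ run through the
subsets of~$\{1,\ldots,l\}$ of sizes~$\lfloor l/2\rfloor$ and~$\lceil l/2\rceil$,
and~$\mu_U,\mu_V$ are the corresponding subsequences. Its rank is at most~$N$, and an
entry is nonzero exactly when~$U$ and~$V$ are complementary. Thus
\[
N\ge\binom{l}{\lfloor l/2\rfloor}\ge2^{m/2},
\]
and~\eqref{eqn:nme} gives~$(1+2\log_2N)(1+\log_qd)>n$.

Two questions remain. First, for fixed~$q$, the least length of a nonzero identity
of~$\RM_n(\Fq)$ lies between~$\exp(\Omega(n^{1/2}))$ and~$\exp(n^{2/3+o(1)})$, and we do
not know the correct exponent. Second, over an algebraically closed field the eigenvalues
of a matrix can be any~$n$ elements. So Lemma~\ref{lem:return} has no counterpart there,
and our constructions give no evidence against Conjecture~\ref{conj:BW} for infinite
fields.
\end{rmk}

\end{document}
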